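\documentclass[11pt]{article}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\eps}{\varepsilon}

\title{A Short Proof of Hardness for\\ Second-Price Ad Auctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Azar, Birnbaum, Karlin, and Nguyen proved that the trivial approximation
algorithm for Second-Price Ad Auctions is essentially optimal: with $m$
keywords and every bid at most a $1/c$ fraction of its bidder's budget,
approximation within $m/c'$ is NP-hard for every constant $c'>c$. We give a
simpler proof by reduction from Independent Set. It uses only four nonzero bid
values, and its soundness comes down to the fact that an edge cannot be sold to
both of its endpoints. Unlike the original reduction, it uses polynomially
bounded numbers, so the hardness holds in the strong sense. We also give a
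two-paragraph proof that the same authors' $5.083$-competitive algorithm for
online Second-Price Matching is in fact $4$-competitive.
\end{abstract}

\section{Introduction}

Search engines sell advertising to bidders with limited budgets, and the price
of a slot is set by the next-highest bid~\cite{EOS07,Var07}. A bidder can
therefore bring in revenue in two ways: by winning, which uses up its budget,
or by setting the price for someone else, which does not. Azar, Birnbaum,
Karlin, and Nguyen~\cite{ABKN09} captured this in the \emph{Second-Price Ad
Auctions} problem, where the seller picks two bidders for each keyword and no
bid may exceed what is left of its bidder's budget.

Their main theorem says that this problem has no nontrivial approximation,
even when bids are small relative to budgets. Under first-price payments, by
contrast, there is a $4/3$-approximation~\cite{CG08,Sri08}. The purpose of this
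paper is to give a simpler proof of their theorem.

\subsection{Our Results}

Section~\ref{sec:hardness} proves the theorem in full, assuming only that
Independent Set is NP-hard. The proof in~\cite{ABKN09} reduces from PARTITION
with parts of equal cardinality. It encodes shifted item weights in the budgets
of two competing bidders, recovers a partition from a pair of spending
inequalities, and obtains the gap from an asymptotic comparison of polynomials
of degree five. We need none of these steps. A graph is encoded directly by
bids of $1$ and $2$, and the gap is a one-line calculation. The same reduction
gives strong NP-hardness, and hardness within $m/c-m^{\eps}$.

Section~\ref{sec:online}, which is independent of Section~\ref{sec:hardness},
treats the online result of~\cite{ABKN09}. Its original proof rests on a
generalization of the analysis of the Ranking algorithm~\cite{KVV90,BM08}. We
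replace that generalization with a direct count, which also gives a better
ratio.

\begin{center}
\small
\begin{tabular}{|l|c|c|}
\hline
 & Azar et al.~\cite{ABKN09} & This paper \\
\hline
Source of the reduction & equal-cardinality PARTITION & Independent Set \\
Nonzero bids & depend on the item weights & $1,\ 2,\ m^2,\ m^2+1$ \\
Size of the numbers & exponential & at most $m^3$ \\
Ratio proved for RankingSimulate & $5.083$ & $4$ \\
\hline
\end{tabular}
\end{center}

\subsection{Related Work}

The closest work is~\cite{ABKN09} and its preliminary version~\cite{ABKN08},
which contain the only proof of Theorem~\ref{thm:main} that we know of. Our
reduction keeps two of their ideas. One is the amplifier: a bidder $f$ whose
budget is lowered by just the right amount can set a high price indefinitely,
whereas with slightly more budget it is forced to win and runs out of money.
The other is that $f$ can win a small keyword only after a rival's bid has been
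lowered by spending. Representing edges as keywords and vertices as bidders is
also standard, and appears in their APX-hardness proof for the $0$-$1$ case.
Our contribution is the Independent Set test that drives the amplifier, and the
shorter analysis that it permits.

Later work has concentrated on $0$-$1$ bids. Fernandes and
Schouery~\cite{FS14} allow larger budgets and study markets with much
competition, for which they also analyze the online algorithm
of~\cite{ABKN09}. (We have not compared that analysis with
Section~\ref{sec:online} in detail.) Pinchasi, Singer, Vogl, and
Wei~\cite{PSVW25} study degree constraints and a variant in which every keyword
must be allocated.

\section{Model and Notation}

We use the model of~\cite{ABKN09}. An instance of Second-Price Ad Auctions
(2PAA) consists of $m$ keywords in a fixed order, a set of bidders, a budget for
each bidder, and a nonnegative bid by each bidder on each keyword. When a
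keyword arrives, a bidder's \emph{effective bid} is the smaller of its bid and
its remaining budget. A solution names two distinct bidders for the keyword, a
winner and a second-price bidder, where the winner's effective bid must be at
least the other's. Ties are allowed. The winner pays the other's effective bid
out of its own budget. The \emph{profit} is the sum of all payments, and $OPT$
is the maximum profit. In 2PAA($c$), every bid is promised to be at most $1/c$
of its bidder's initial budget.

A price never exceeds the effective bid of either named bidder. In particular,
if only two bidders bid a positive amount on a keyword, then any sale at a
positive price names exactly those two. We can \emph{discard} a keyword, that
is, sell it at price $0$, by naming a second-price bidder who bids $0$ on it.

Second-Price Matching (2PM) is the case of unit budgets and $0$-$1$ bids,
viewed as a bipartite graph between keywords and bidders. Matching a keyword to
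an unmatched neighbor earns $1$ if the keyword has another unmatched neighbor
at that time. Hence $OPT$ is at most the size of a maximum matching. Keywords
of degree less than two can earn nothing and are ignored. In the online version,
the input is fixed in advance but is revealed one keyword at a time.

\section{Hardness of Approximation of 2PAA}\label{sec:hardness}

The first sentence of the following theorem is Theorem~1 of~\cite{ABKN09}.

\begin{theorem}\label{thm:main}
Fix an integer $c\ge 1$ and a constant $c'>c$. Approximating 2PAA($c$) within a
factor of $m/c'$ is NP-hard. This remains true when all bids and budgets are
integers at most $m^3$ and every keyword has exactly two positive bids.
\end{theorem}

\noindent
In the reduction, one bidder $f$ has $k$ units of surplus budget. The profit is
large exactly when $f$ can spend all $k$ units, and this requires an
independent set of size $k$.

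\begin{proof}
Let $(G,k)$, with $1\le k\le |V(G)|$, be an instance of the NP-hard problem
Independent Set~\cite{GJ79}. We may assume that $k>c$ and that every degree is
at least $c$. To arrange this, add $c$ isolated vertices and raise $k$ by $c$,
and then add $c$ vertices that are each adjacent to all other vertices. Neither
step changes the answer.

Since $(t-1)/(ct+1)$ tends to $1/c$ as $t$ grows, we can fix an integer
$t\ge2$ for which it exceeds $1/c'$. Put
\[
q=|V(G)|+|E(G)|,\qquad m=tq,\qquad N=m-q,\qquad L=m^2 .
\]
Thus $c<k\le q\le N$. The bidders are the vertices of $G$ and two more, $f$ and
$h$, with budgets
\[
B_v=2\deg(v)+1,\qquad B_f=cL+k,\qquad B_h=NL .
\]
The $m$ keywords arrive in three phases, and all bids not listed are $0$.
\begin{itemize}
\item One \emph{edge keyword} for each edge. Both endpoints bid $2$.
\item One \emph{vertex keyword} for each vertex $v$. Bidder $v$ bids $2$ and
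  $f$ bids $1$.
\item $N$ \emph{payoff keywords}. Bidder $f$ bids $L+1$ and $h$ bids $L$.
\end{itemize}
The construction takes polynomial time, and all numbers are at most $m^3$.
Since $\deg(v)$, $k$, and $N$ are all at least $c$, it is an instance of
2PAA($c$). A vertex can afford all of its edge keywords and $h$ can afford all
of the payoff keywords, so their effective bids on these keywords are always
$2$ and $L$, respectively.

Suppose first that $G$ has an independent set $S$ of size $k$. Sell each edge
keyword that meets $S$ to its unique endpoint in $S$, at price $2$. Every
$v\in S$ is left with budget $1$, so we can sell its vertex keyword to $f$ at
price $1$. Discard the other edge and vertex keywords. Now $f$ has budget $cL$.
Sell $c-1$ payoff keywords to $f$ at price $L$, leaving it with exactly $L$.
Its effective bid now ties that of $h$, so we can sell all remaining payoff
keywords to $h$ at price $L$. Hence
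\begin{equation}\label{eq:yes}
OPT\ \ge\ NL\ =\ (1-1/t)\,mL .
\end{equation}

Suppose now that $G$ has no independent set of size $k$, and consider any
solution. Let $S$ be the set of vertices whose vertex keywords are sold to $f$
at a positive price. If $v\in S$, then $v$ had an effective bid of at most $1$
on its vertex keyword. So $v$ had already spent $2\deg(v)$, which means that it
won every one of its edge keywords. An edge has only one winner, so $S$ is
independent and $|S|<k$. Therefore $f$ enters the last phase with budget $cL+r$,
where $1\le r\le k$.

As long as $f$ has at least $L+1$, it strictly outbids $h$, so the only sale at
a positive price is to $f$ at price $L$. After $c$ such sales $f$ has only $r$
left, and every later price is at most $r\le k$. Prices in the first two phases
are at most $2\le k$. Thus at most $c$ keywords sell for $L$, and all others
sell for at most $k$. Since $k\le q=m/t$,
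\begin{equation}\label{eq:no}
OPT\ \le\ cL+km\ \le\ (c+1/t)\,L .
\end{equation}

The ratio of the bounds in (\ref{eq:yes}) and (\ref{eq:no}) is
$m(t-1)/(ct+1)>m/c'$. So an $m/c'$-approximation algorithm earns more than
$(c+1/t)L$ if and only if $G$ has an independent set of size $k$.
\end{proof}

Azar et al.~\cite{ABKN09} observe that selling only the $c$ keywords with the
largest second-highest bids is an $m/c$-approximation. Letting $t$ grow in our
reduction brings the lower bound closer to this.

\begin{corollary}
Fix an integer $c\ge1$ and $0<\eps<1$. Approximating 2PAA($c$) within a factor
of $m/c-m^{\eps}$, for all sufficiently large $m$, is NP-hard.
\end{corollary}

\begin{proof}
Bounds (\ref{eq:yes}) and (\ref{eq:no}) hold for every integer $t\ge 2$. Take
$t=(2q)^{\lceil 1/\eps\rceil}$. The instance still has polynomial size, and
$2q\le m^{\eps}$. The ratio of the two bounds is
\[
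\frac{m(t-1)}{ct+1}\ =\ \frac mc-\frac{m(c+1)}{c(ct+1)}
\ >\ \frac mc-\frac{2m}{t}\ =\ \frac mc-2q\ \ge\ \frac mc-m^{\eps}. \qedhere
\]
\end{proof}

\section{Online Second-Price Matching}\label{sec:online}

The following algorithm is due to Azar et al.~\cite{ABKN09}, who proved a
competitive ratio of $2\sqrt e/(\sqrt e-1)\approx 5.083$ and asked whether their
analysis is tight.

\begin{center}
\small
\fbox{\begin{minipage}{0.9\textwidth}
{\bf RankingSimulate Algorithm:}

Rank the bidders in a uniformly random order $\sigma$. Start with empty sets
$M$ (matched) and $R$ (reserved). When keyword $u$ arrives, let $N(u)$ be its
set of neighbors outside $M\cup R$.
\begin{itemize}
\item If $|N(u)|\ge2$, take the first two bidders of $N(u)$ under $\sigma$. A
  fair coin selects one of them, which is matched to $u$ and joins $M$. The
  other joins $R$.
\item If $N(u)=\{v\}$, toss a fair coin. On heads, $v$ is matched to $u$ and
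  joins $M$. On tails, $v$ joins $R$.
\item If $N(u)$ is empty, skip $u$.
\end{itemize}
\end{minipage}}
\end{center}

\noindent
Our analysis adapts the usual argument that a maximal matching has at least half
the maximum size. The probability $1/4$ below is computed as in~\cite{ABKN09}.

\begin{theorem}\label{thm:online}
RankingSimulate is $4$-competitive for online 2PM, even for every fixed
ranking~$\sigma$.
\end{theorem}

\begin{proof}
Fix $\sigma$. The coins do not affect $M\cup R$, so they do not affect the sets
$N(u)$. Each bidder that enters $M\cup R$ joins $R$ with probability $1/2$, and
is then never matched. Let $n_2$ count the keywords with $|N(u)|\ge2$, and let
$n_1$ count those with $|N(u)|=1$. A keyword of the first kind always earns $1$.
A keyword with $N(u)=\{v\}$ has another neighbor $v'$, which entered $M\cup R$
earlier. With probability $1/4$, we have $v'\in R$ and the new coin is heads,
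and then $u$ earns $1$. So the expected profit is at least $n_2+n_1/4$.

At the end, $|M\cup R|=2n_2+n_1$. For each edge $(u,v)$ of a maximum matching,
either $|N(u)|\ge2$, or $v$ lies in $M\cup R$ once $u$ has been processed.
Hence $OPT\le n_2+(2n_2+n_1)\le 4(n_2+n_1/4)$.
\end{proof}

A small change gives a $3$-competitive algorithm. When $N(u)=\{v\}$, toss no
coin. Instead, let $v'$ be the first neighbor of $u$ under $\sigma$ other than
$v$. Match $u$ to $v$ if $v'\in R$, and reserve $v$ otherwise. By induction,
each bidder in $M\cup R$ still lies in $R$ with probability exactly $1/2$. The
expected profit is now $n_2+n_1/2$, which is at least
$(3n_2+n_1)/3\ge OPT/3$.

\section{Conclusion}

We have derived the inapproximability of Second-Price Ad Auctions from a direct
encoding of Independent Set, and shown that it does not depend on exponentially
large numbers. We have also shown that the online guarantee
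of~\cite{ABKN09} needs no analysis of Ranking and is not tight.

Two questions remain. Our reduction uses a ratio of about $m^2$ between the
largest and smallest positive bids, and it would be interesting to know the best
approximation factor as a function of that ratio. For online 2PM, a gap remains
between the lower bound of $2$ in~\cite{ABKN09} and the upper bound of $3$ given
here.

\begin{thebibliography}{ABKN09}
\small

\bibitem[ABKN08]{ABKN08}
Y.~Azar, B.~Birnbaum, A.~R. Karlin, and C.~T. Nguyen.
Thinking twice about second-price ad auctions. arXiv:0809.1895, 2008.

\bibitem[ABKN09]{ABKN09}
Y.~Azar, B.~Birnbaum, A.~R. Karlin, and C.~T. Nguyen.
On revenue maximization in second-price ad auctions.
In \emph{ESA}, 2009. arXiv:0908.2834.

\bibitem[BM08]{BM08}
B.~Birnbaum and C.~Mathieu.
On-line bipartite matching made simple.
\emph{SIGACT News}, 39(1):80--87, 2008.

\bibitem[CG08]{CG08}
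D.~Chakrabarty and G.~Goel.
On the approximability of budgeted allocations and improved lower bounds for
submodular welfare maximization and GAP. In \emph{FOCS}, 2008.

\bibitem[EOS07]{EOS07}
B.~Edelman, M.~Ostrovsky, and M.~Schwarz.
Internet advertising and the generalized second-price auction: Selling billions
of dollars worth of keywords. \emph{American Economic Review}, 97(1), 2007.

\bibitem[FS14]{FS14}
C.~G. Fernandes and R.~C.~S. Schouery.
Second-price ad auctions with binary bids and markets with good competition.
\emph{Theoretical Computer Science}, 540--541, 2014.

\bibitem[GJ79]{GJ79}
M.~R. Garey and D.~S. Johnson.
\emph{Computers and Intractability}. W.~H. Freeman, 1979.

\bibitem[KVV90]{KVV90}
R.~M. Karp, U.~V. Vazirani, and V.~V. Vazirani.
An optimal algorithm for on-line bipartite matching. In \emph{STOC}, 1990.

\bibitem[PSVW25]{PSVW25}
R.~Pinchasi, N.~Singer, L.~Vogl, and J.~Wei.
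Second price matching with complete allocation and degree constraints.
arXiv:2505.06005, 2025.

\bibitem[Sri08]{Sri08}
A.~Srinivasan.
Budgeted allocations in the full-information setting. In \emph{APPROX}, 2008.

\bibitem[Var07]{Var07}
H.~R. Varian.
Position auctions.
\emph{International Journal of Industrial Organization}, 25(6), 2007.

\end{thebibliography}

\end{document}
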